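\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Noether inequality in even dimension]{The Noether inequality for minimal varieties of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, or Gorenstein, minimal variety of general type of even dimension $n\ge 4$. We prove that
$$K_X^n\ge \frac{4n-2}{3n-3}\,(p_g(X)-n)-\frac{4}{n-1}$$
unless $(p_g,K^n)=(n+7,9)$. The inequality extends to Gorenstein log canonical models which are canonical in codimension two, and for these it is sharp. For smooth minimal $n$-folds its slope is optimal up to $O(n^{-2})$.
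\end{abstract}
\maketitle

\section{\bf Introduction}

A minimal surface of general type satisfies $K^2\ge 2p_g-4$. Catanese, Chen and Zhang \cite{CCZ} proved that a smooth minimal 3-fold of general type satisfies $K^3\ge\frac23(2p_g-5)$. This leads to the following

\begin{question}\label{Q}
What is the Noether inequality for smooth minimal $n$-folds of general type when $n\ge4$?
\end{question}

The closest earlier work is the following.
\begin{itemize}
\item Kobayashi (1992, \cite{Kob}) proved $K^n\ge 2(p_g-n)$ when the canonical map is generically finite, and found 3-folds with $K^3=\frac23(2p_g-5)$.
\item The inequality of \cite{CCZ} was extended to Gorenstein minimal 3-folds by J.~A.~Chen and M.~Chen \cite{CC}, and then to all 3-folds of general type by Chen--Chen--Jiang \cite{CCJ} and Chen--Hu--Jiang \cite{CHJ}.
\item M.~Chen and Z.~Jiang \cite{CJ} showed that some inequality $\vol\ge ap_g-b$, $a>0$, holds in each dimension. By Esser--Totaro--Wang \cite{ETW}, the slope $a$ must be doubly exponentially small if no Gorenstein condition is imposed.
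\item J.~A.~Chen and Lai (2017, \cite{CL}) proved $K^n\ge p_g-n+1$ for smooth minimal $n$-folds whose canonical image has dimension $n-1$. They also constructed $n$-folds with $\vol=\frac{n+1}{n}p_g-\frac{n^2+1}{n}$, without claiming that the minimal models are Gorenstein. They asked for the inequality in the Gorenstein case, and for the limit of its slope as $n\to\infty$.
\end{itemize}

We treat Question \ref{Q} for even $n$. We work over $\mathbb C$. \emph{Minimal} means projective with canonical singularities and nef $K_X$, \emph{Gorenstein} means that $K_X$ is Cartier, and $p_g(X)=h^0(X,K_X)$. Put
$$s=s_n:=\frac{4n-2}{3n-3}=\frac43+\frac{2}{3(n-1)}.$$

\begin{thm}\label{main}
Let $n\ge4$ be even and let $X$ be a smooth, or more generally Gorenstein, minimal $n$-fold of general type. Then
\begin{equation}\label{N}
K_X^n\ \ge\ s_n\,(p_g(X)-n)-\frac4{n-1}\ =\ s_n\,(p_g(X)-n-6)+8,
\end{equation}
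unless $(p_g(X),K_X^n)=(n+7,9)$.

The same holds for every normal projective $n$-fold with $K_X$ ample and Cartier which is log canonical, and canonical in codimension two.
\end{thm}

\begin{thm}\label{sharp}
Let $n\ge4$ be even.
\begin{enumerate}
\item For every integer $l\ge0$ there is an $n$-fold as in the last sentence of Theorem \ref{main} with
$$p_g=(3n-3)l+n+6,\qquad K^n=(4n-2)l+8.$$
These give equality in \eqref{N}. The pairs $(p_g,K^n)=(n+6,8)$ and $(n+7,9)$ are realized by smooth minimal $n$-folds.
\item If $n\ge6$, there are Gorenstein minimal $n$-folds of general type with $p_g\to\infty$ and $\lim K^n/p_g<s_n+\frac1{4(n-3)^3}$.
\item If $n\ge6$, there are smooth minimal $n$-folds of general type with $p_g\to\infty$ and $\lim K^n/p_g<s_n+\frac1{2(n-3)^2}$.
\end{enumerate}
\end{thm}

Let $a_n$ (resp.\ $a_n^{\rm sm}$) be the supremum of the slopes $a$ of the inequalities $K^n\ge ap_g-b$ valid for all Gorenstein (resp.\ smooth) minimal $n$-folds of general type. The two theorems answer the question of Chen and Lai along the even dimensions:

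\begin{cor}\label{slopes}
For even $n\ge6$,
$$s_n\le a_n<s_n+\frac1{4(n-3)^3},\qquad s_n\le a_n^{\rm sm}<s_n+\frac1{2(n-3)^2}.$$
In particular both slopes equal $\frac43+\frac2{3n}+O(n^{-2})$.
\end{cor}

\begin{rem}
The exact values of $a_n$ and $a_n^{\rm sm}$ are not determined here. The hypothesis in codimension two cannot be dropped (Remark \ref{last}).

Our starting point is adjunction on the horizontal fixed component of $|K_X|$. For 3-folds this idea is due to M.~Chen \cite{Ch}; see also \cite{CC,HZ}. The parity argument is an analogue of \cite[2.1]{CCZ}. The examples are modelled on those of \cite{Kob,CL} and on the toric bundles of Coughlan--Pignatelli \cite{CP}.
\end{rem}

\begin{setup}{\bf The set up.}
By the base point free theorem, the canonical model of a Gorenstein minimal variety of general type is Gorenstein. So in Sections 2--4 we take $X$ as in the last sentence of Theorem \ref{main}. We assume $p_g>n$, since otherwise the right side of \eqref{N} is negative. Note that $s_4=\frac{14}9$, and $\frac43<s_n<\frac32$ for $n\ge 6$.

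Let $\pi:X'\to X$ be a log resolution of $X$ and of the base ideal of $|K_X|$. Write
$$L:=\pi^*K_X\sim M+Z,\qquad K_{X'}\sim L+A,$$
where $|M|$ is free, $Z=\sum\mu(E)E$ is the fixed part, and $A=\sum a(E)E$ is exceptional. All coefficients are integers. We have $a(E)\ge-1$, and $a(E)\ge0$ if $\dim\pi(E)\ge n-2$.

Let $W\subset\PP^{p_g-1}$ be the image of $X'$ under $|M|$. Let $H$ denote its hyperplane class and the pull-backs of this class.

The components cut on a prime divisor by general members of $|M|$, and by a general fibre of a fibration, are numerically equivalent. So such an intersection is irreducible whenever it has degree $1$ against a product of Cartier divisors. We use this without comment.
\end{setup}

\noindent{\bf Notations}
\begin{tabbing}
aaaaaaaaaaaaaaaaaa\= \kill
$d$, $\delta$ \> the dimension and the degree of $W$\\
$m$ \> $n-d$\\
$C$, $g$ \> the normalized general curve section of $W$, and its genus\\
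$v_i$ \> $L^{n-i}M^i$, so that $K_X^n=v_0\ge v_1\ge\dots\ge v_d$\\
$V$, $U$ \> the intersection of $d-1$, resp.\ $d-2$, general members of $|M|$
\end{tabbing}

\section{\bf Reduction to fibres of degree one and the lower bound of $K^n$}

\begin{setup}\label{known}{\bf Known results.}
\begin{itemize}
\item[(a)] Let $f:T\to B$ be a fibration of a smooth projective variety over a curve, and $N$ a semiample Cartier divisor. Then $f_*\OO(K_{T/B}+N)$ is nef. This is Fujita's theorem \cite{F78}, applied to a cyclic cover.
\item[(b)] Let $N$ be a nef and big Cartier divisor on a smooth projective variety $P$. If $H^0(K_P+jN)=0$ for $1\le j\le\dim P$, then $P$ has a birational morphism to projective space \cite[Theorem 2.2]{F89}.
\item[(c)] Let $S$ be a prime divisor on a normal variety. Let $\Delta\ge0$ be an integral divisor not containing $S$, with $K+S+\Delta$ Cartier. Then the pull-back of $K+S+\Delta$ to the normalization $S^\nu$ is $K_{S^\nu}+\Diff$. Here $\Diff$ is effective and integral, and contains every prime divisor which maps into the support of $\Delta$ \cite[\S4.1]{Kol}.
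\end{itemize}
\end{setup}

\begin{lem}\label{jac}
Let $E$ be a component of $A$ or $Z$ with $L^{n-1-i}M^iE>0$. Then $\mu(E)\ge1$ and $a(E)+1\le(i+1)\mu(E)$.
\end{lem}

\begin{proof}
If $\mu(E)=0$, then $E$ is exceptional and the canonical map is defined at the generic point of $\pi(E)$. So $E$ is contracted in $X\times W$, contrary to the hypothesis.

Take general sections $x_0,\dots,x_i$ of $K_X$, and general sections $y_0,\dots,y_{n-1-i}$ of a very ample multiple of $K_X$. By hypothesis the $n-1$ functions $x_j/x_0$, $y_k/y_0$ are algebraically independent on $E$. Trivialize $K_X$ near the generic point of $\pi(E)$, so that the $x_j$ become functions. Then
$$dx_0\wedge\dots\wedge dx_i\wedge\bigwedge_k d\frac{y_k}{y_0}=x_0^i\,dx_0\wedge\bigwedge_j d\frac{x_j}{x_0}\wedge\bigwedge_k d\frac{y_k}{y_0}$$
is a local section of $\OO_X(K_X)$. Its order along $E$ is exactly $(i+1)\mu(E)-1$, and is at least $a(E)$.
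\end{proof}

The next lemma is a sectional genus bound of the type studied in \cite{Fuk,Hor}.

\begin{lem}\label{genus}
Let $f:T\to B$ be a fibration of a smooth projective $k$-fold over a curve, with general fibre $P$. Let $N$ be a semiample Cartier divisor with $N^{k-1}P=1$. Then
$$(K_T+(k-1)N)N^{k-1}\ge2g(B)-2.$$
\end{lem}

\begin{proof}
This is clear for $k=1$. If $H^0(K_P+jN)\neq0$ for some $1\le j\le k-1$, then $K_{T/B}+jN$ is pseudo-effective by \ref{known}(a), and we are done.

Otherwise $P$ is rational by \ref{known}(b), so $\chi(\OO_T)=1-g(B)$. Hence the polynomial
$$p(j)=\chi(K_T+jN)-(g(B)-1)\chi(K_P+jN)$$
vanishes at $j=0$. It also vanishes at $j=1,\dots,k-1$, because $Rf_*\OO(K_T+jN)=0$ there by Kawamata--Viehweg vanishing. Thus $p(j)=N^k\binom jk$. Comparing the coefficients of $j^{k-1}$ gives the assertion, with equality.
\end{proof}

Put $\theta(r)=r^2/(2r-1)$. This function increases for $r\ge1$, and $\theta(\frac32)=\frac98$, $\theta(2)=\frac43$, $\theta(3)=\frac95$.

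\begin{lem}\label{hodge}
Let $F$ be a general fibre of a fibration of a smooth projective $k$-fold over a curve. Let $L,M$ be nef divisors with $L-M$ effective, and let $\xi$ be a product of $k-2$ nef divisors with $\xi MF>0$. Then
$$\xi LM\ge\theta\Big(\frac{\xi LF}{\xi MF}\Big)\,\xi M^2.$$
\end{lem}

\begin{proof}
Put $r=\xi LF/\xi MF\ge1$. We have $\xi F^2=\xi F(L-rM)=0$, so $\xi(L-rM)^2\le0$ by the Hodge index theorem. Now use $\xi L^2\ge\xi LM$.
\end{proof}

\begin{setup}{\bf The reduction.}
From now until the end of Section 4 we suppose that \emph{$X$ is a counterexample to Theorem \ref{main}}.

Let $G$ be a general fibre of $X'\to W$. Then $K_X^n\ge v_d=\delta\,L^mG$ and $\delta\ge p_g-d$. Since \eqref{N} fails, $K_X^n<2(p_g-n)$. Hence $L^mG=1$, and $G$ is irreducible.

We also have $p_g-d+1\le h^0(C,H)$. If $\delta\le 2g$, Clifford's theorem would give $\delta\ge2(p_g-d)$. So $\delta>2g$, and $p_g\le\delta-g+d$ by Riemann--Roch.

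If $d=n$, then $2g-2=(nM+Z+A)M^{n-1}\ge n\delta$ by Lemma \ref{jac} and $a(E)\ge-1$. This is impossible, so $m\ge1$. Therefore
\begin{equation}\label{fail}
\delta\le K_X^n<s(\delta-g-7)+8<s\delta-1 .
\end{equation}
As $s>\frac43$, this forces $\delta\ge5$.

We have $L^{m-1}GZ=L^mG=1$. By Lemma \ref{jac} with $i=d$, exactly one component $\Gamma$ of $Z$ or $A$ has $L^{m-1}G\Gamma>0$. This number is $1$, and $\mu(\Gamma)=1$. Put $e:=a(\Gamma)$.
\end{setup}

\begin{setup}\label{parity}{\bf $e-d$ is even.}
The sectional genus of $(G,L)$ is an integer by Riemann--Roch. Since $K_G=(L+A)|_G$, this says that
$$(K_G+(m-1)L)L^{m-1}=e+m$$
is even. As $n$ is even, $e\equiv d\pmod 2$.
\end{setup}

We shall need the key inequality over two different curves, so we state it abstractly.

\begin{prop}\label{key}
Let $Y$ be a smooth projective $(m+1)$-fold with a morphism to $X$, and let $L$ be the pull-back of $K_X$. Let $f:Y\to R$ be a fibration over a curve whose general fibre $G$ has $L^mG=1$. Suppose that
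$$L\sim f^*H+Z_Y,\qquad K_Y\sim L+jf^*H+A_Y,$$
with $j\in\mathbb Z$ and integral divisors $H$, $Z_Y\ge0$, $A_Y$. Suppose that only one component $\Gamma_Y$ of $Z_Y$ or $A_Y$ has $L^{m-1}G\Gamma_Y>0$, and let $e$ be its coefficient in $A_Y$. Put
$$\gamma_Y=L^m\Gamma_Y,\qquad\zeta_Y=L^m(Z_Y-\Gamma_Y),\qquad\eta_Y=L^m(A_Y-e\Gamma_Y).$$
Then
$$2g(R)-2\le(e+m+1)\gamma_Y+(j-1-e)\deg H+\eta_Y-(e+1)\zeta_Y,$$
with equality if $m=1$ or $\gamma_Y=0$.
\end{prop}

\begin{proof}
Let $\hat Y$ be the normalization of the image of $Y$ in $X\times R$. The map $Y\to\hat Y$ is birational, since $L^mG=1$. It contracts all horizontal components of $Z_Y$ and $A_Y$ except $\Gamma_Y$, whose image we call $\hat\Gamma$.

On each fibre of $\hat Y\to R$ the divisor $L$ is ample, Cartier and of degree $1$. So \emph{every} fibre is a prime divisor of multiplicity one. Pushing forward the two relations, we see that $\hat\Gamma$ and $K_{\hat Y}$ are Cartier, and that
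$$\hat\Gamma\equiv L-(\deg H+\zeta_Y)G,\qquad K_{\hat Y}+\hat\Gamma\equiv(e+2)L+cG,$$
where $c=(j-1-e)\deg H+\eta_Y-(e+1)\zeta_Y$. By \ref{known}(c), a resolution of $\hat\Gamma$ has $K\cdot L^{m-1}\le(e+2)\gamma_Y+c$. Lemma \ref{genus} now gives the inequality.

If $m=1$, then $\hat\Gamma\cong R$ is a smooth Cartier divisor, and adjunction gives equality.

If $\gamma_Y=0$, the image $\Lambda$ of $\hat\Gamma$ in $X$ has dimension $m-1$. The finite map $\hat\Gamma\to\Lambda\times R$ has degree one, because $L^{m-1}G\hat\Gamma=1$. So it is an isomorphism over $\Lambda_{\rm reg}\times R$. There $\hat\Gamma$, and hence $\hat Y$, is smooth. Intersecting the adjunction formula with a curve $\{{\rm pt}\}\times R$ gives $2g(R)-2=c$.
\end{proof}

Apply this to $V\to C$, with $j=d-1$, and write $\gamma,\zeta,\eta$ for $\gamma_V,\zeta_V,\eta_V$. We get
\begin{equation}\label{star}
2g-2\le(e+m+1)\gamma+(d-2-e)\delta+\eta-(e+1)\zeta,
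\end{equation}
with equality if $m=1$ or $\gamma=0$. By the definitions, and by Lemma \ref{jac} with $i=d-1$,
\begin{equation}\label{vol}
v_{d-1}=\delta+\gamma+\zeta,\qquad-\zeta\le\eta\le d\zeta .
\end{equation}

\begin{lem}\label{conseq}
\begin{enumerate}
\item $e\le d-2$ and $d\ge2$.
\item If $e=d-2$, then $\delta\ge4g+5$.
\item If $n=4$, then $e=d-2$.
\item If $g\ge1$, then $\delta\ge3g+7$ and $(g,\delta)\ne(3,16),(6,25)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $e\ge d$, then $\gamma=0$ by Lemma \ref{jac}. So \eqref{star} and \eqref{vol} give $-2\le-2\delta$, which is absurd. Hence $e\le d-2$ by \ref{parity}. If $d=1$, then $\dim\pi(\Gamma)\ge n-2$, so $e\ge0$, a contradiction.

(2) Here \eqref{star} gives $2g-2\le(n-1)\gamma+\zeta$. So $K_X^n\ge\delta+\frac{2g-2}{n-1}$. If $\delta\le4g+4$, then
$$s(\delta-g-7)+8-\delta\le(3s-4)(g-1)=\frac{2g-2}{n-1},$$
contrary to \eqref{fail}.

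(3) By (1), \ref{parity} and $e\ge-1$, the only other possibility is $d=3$, $e=-1$. Then $m=1$, so $2g-2=\gamma+2\delta+\eta\ge2\delta-\zeta$. Since $\delta>2g$, we get $\zeta>\delta$ and $K_X^4>2\delta$, contrary to \eqref{fail}.

(4) If $g=1$, then \eqref{fail} gives $\delta\ge9$. If $\delta=9$, it gives $K_X^n=9$. Then $p_g\le n+7$, and the failure of \eqref{N} forces $p_g=n+7$. This is the excluded pair, so $\delta\ge10$.

Let $g\ge2$. For $n=4$ use (2) and (3). Let $n\ge6$. If $\gamma=\zeta=0$, then \eqref{star} reads $2g-2=(d-2-e)\delta$, which is impossible since $0<2g-2<\delta$. So $K_X^n\ge\delta+1$, and \eqref{fail} gives $\delta-7>\frac s{s-1}g>3g$. Thus $\delta\ge3g+8$.
\end{proof}

\section{\bf The canonical image is a scroll}

The following lemma is classical in substance; compare \cite{Har,CDM}.

\begin{lem}\label{surf}
Let $H$ be a nef divisor on a smooth projective surface $\Sigma$, with $H^2=\delta$ and $(K_\Sigma+H)H=2g-2\ge0$. Suppose that $\delta\ge3g+7$ and $(g,\delta)\neq(3,16),(6,25)$. Then $\Sigma$ has a fibration with general fibre $R\cong\PP^1$ such that either $HR=1$, or $HR=2$ and $\delta\le4g+4$.
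\end{lem}

\begin{proof}
As $K_\Sigma H<0$, the surface is birationally ruled. Contract successively the $(-1)$-curves of $H$-degree at most $1$. This keeps $H$ nef, preserves $g$, and does not decrease $\delta$.

On $\PP^2$ one has $\delta-3g\le7$, with equality only for quartics and quintics. So the final surface is not $\PP^2$, and it has $K^2\le8$. On it
$$(3K+2H)^2=9K^2+24(g-1)-8H^2<0.$$
By the cone theorem, $3K+2H$ is negative on a $K$-negative extremal ray. This ray must be a ruling with $HR\le2$. If $HR=2$, then $0=(K+H)^2=K^2+4g-4-H^2$.
\end{proof}

Let $\Sigma$ be a resolution of the image of $U$ in $W$. Suppose that $\Sigma\to B$ is a fibration with general fibre $R\cong\PP^1$. Resolve the map $U\dashrightarrow\Sigma$ by $\tau:U'\to U$, without changing its general fibre. Let $Y\subset U'$ be the preimage of $R$. Then Proposition \ref{key} applies to $Y\to R$, with the same $e$ as before and with
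$$j=d-2,\qquad Z_Y=\tau^*Z|_Y,\qquad A_Y=(\tau^*A+K_{U'/U})|_Y.$$
Put $k=HR$ and $k'=L^{m+1}Y=k+\gamma_Y+\zeta_Y$.

\begin{lem}\label{ruling}
We have $v_{d-1}\ge\theta(k'/k)\,\delta$. If $k'=k$, then $e=d-2$ and $k\ge2$.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{hodge} on $U'$, with $\xi=L^m$.

If $k'=k$, then $\gamma_Y=\zeta_Y=0$, and Proposition \ref{key} gives
$$k(e-d+3)=2+\eta_Y.$$
As $e\le d-2$, it suffices to show that $\eta_Y\ge0$. Otherwise some prime divisor $E\subset Y$ with $L^mE>0$ has negative coefficient in $A_Y$. It is not a component of $Z_Y$. So its image in $X$ has dimension $m$ and is not contained in the base locus of $|K_X|$. This image lies in the non-canonical locus of $X$, and in $d-2$ general members of $|K_X|$. Hence $m\le(n-3)-(d-2)=m-1$, which is absurd.
\end{proof}

\begin{thm}\label{scroll}
There is a rational map from $W$ to a smooth curve $B$ whose general fibre is a linear space $\PP^{d-1}$.
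\end{thm}

\begin{proof}
Let $W_d\to W$ be a resolution, and let $W_d\supset\dots\supset W_2=\Sigma\supset W_1=C$ be cut by general hyperplanes. By Kawamata--Viehweg vanishing, $H^1(\OO_{W_i})\to H^1(\OO_{W_{i-1}})$ is injective for $i\ge2$ and bijective for $i\ge3$.

If $g=0$, all these groups vanish. So $p_g=h^0(W_d,H)=\delta+d$, and $W$ has minimal degree. Since $\delta\ge5$, it is a rational normal scroll, possibly a cone, by the theorem of del Pezzo and Bertini.

Let $g\ge1$. By Lemma \ref{conseq}(4), Lemma \ref{surf} gives a ruling of $\Sigma$. Suppose that $k=2$, so that $\delta\le4g+4$. Then $e\ne d-2$ and $n\ge6$ by Lemma \ref{conseq}. So $k'\ge3$ and $K_X^n\ge\frac98\delta$ by Lemma \ref{ruling}. But \eqref{fail} gives
$$K_X^n<s\big(\tfrac34\delta-6\big)+8<\tfrac98\delta.$$

Hence $k=1$, and $q(W_d)=q(\Sigma)=g>0$. The Albanese map of $W_d$ contracts the ruling of the general surface section $\Sigma$, so its image is a curve. Take its Stein factorization. By Bertini's theorem a general fibre meets $\Sigma$ in a single curve $R$. So this fibre has degree $1$.
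\end{proof}

\section{\bf The Noether inequality}

Choose $X'$ so that $X'\to B$ is a morphism, and let $F$ be a general fibre. Now $U$ maps to the $\PP^1$-bundle $\Sigma\to B$ formed by the lines of the surface section. So we may take $U'=U$ and $Y=U\cap F$. Put
$$f_i=L^{n-1-i}M^iF,\qquad f_0\ge\dots\ge f_{d-2}=k'\ge f_{d-1}=k=1.$$

\begin{lem}\label{two}
We have $f_{d-2}=2$. If $n\ge6$, then $f_0=2$. In all cases $K_X^n>2f_0^2$.
\end{lem}

\begin{proof}
By Lemma \ref{ruling} and $\theta(3)>s$, we have $f_{d-2}=2$ and $v_{d-1}\ge\frac43\delta$. With \eqref{fail} this gives $\delta\ge8$, so $K_X^n>8$.

Suppose that $f_0>2$, and choose $i\le d-3$ with $f_i>f_{i+1}=2$. Lemma \ref{hodge} gives
$$K_X^n\ge v_{i+1}\ge\theta(f_i/2)\,v_{i+2}\ge\tfrac43\,\theta(f_i/2)\,\delta.$$
The last number is $\frac32\delta$ if $f_i=3$, and at least $\frac{16}9\delta$ if $f_i\geq 4$. So \eqref{fail} forces $n=4$, $i=0$, $f_0=3$, and $\frac32\delta<\frac{14}9(\delta-7)+8$. Thus $K_X^4\ge\delta>52$.
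\end{proof}

\begin{lem}\label{free}
No $\pi$-exceptional prime divisor $E$ has $L^{n-2}FE>0$.
\end{lem}

\begin{proof}
Otherwise $\pi(E)$ has dimension $n-2$ and lies in every $\pi(F)$. Cut $X$ by $n-2$ general members of a very ample system $|jK_X|$. The resulting surface has Du Val singularities. Two general divisors $\pi(F)$ cut on it numerically equivalent curves $D_1,D_2$, with at least $j^{n-2}$ common points on $\pi(E)$.

Each of these points contributes at least $\frac12$ to $D_1D_2$. This is clear at a smooth point. At a singular point, the pull-backs of $D_1$ and $D_2$ to the minimal resolution have the same exceptional part. It is a non-zero vector of an $ADE$ weight lattice, so its square is at most $-\frac12$.

The Hodge index theorem now gives $K_X^n\le2f_0^2$, contrary to Lemma \ref{two}.
\end{proof}

We have $L^mM^{d-2}FZ=f_{d-2}-f_{d-1}=1$. So there is exactly one component $S$ of $Z$ with $L^mM^{d-2}FS>0$. This number is $1$, and $\mu(S)=1$. Possibly $S=\Gamma$. Moreover,
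\begin{equation}\label{only}
L^mM^{d-2}FE=0\quad\text{for every component $E\neq S$ of $Z$ or $A$.}
\end{equation}
Indeed, if $\mu(E)=0$, then the canonical map is defined at the generic points of $\pi(E\cap F)$, and Lemma \ref{free} applies.

\begin{lem}\label{disc}
$a(S)=e=d-2$.
\end{lem}

\begin{proof}
If $S=\Gamma$, then $a(S)=e$. If $S\ne\Gamma$, then $\gamma_Y=0$, $\zeta_Y=1$ and $\eta_Y=a(S)$ by \eqref{only}. So Proposition \ref{key} gives $2e=d-2+a(S)$. For $n=4$ we conclude by Lemma \ref{conseq}(3). For $n\ge6$ it suffices to prove $a(S)\ge d-2$, since $e\le d-2$.

Let $\bar F$ be the normalization of $\pi(F)$, and let $\mathfrak b$ be the pull-back to $\bar F$ of the base ideal of $|K_X|$. Let $j$ be the dimension of its zero set. By \cite[\S4.3 and Proposition 4.4]{Ful},
$$f_0-f_{n-1-j}=\sum_\Lambda {\rm mult}_\Lambda(\mathfrak b)\,L^j\Lambda,$$
where $\Lambda$ runs over the $j$-dimensional components and mult is the Samuel multiplicity. We have $f_0=\dots=f_{d-2}=2$ and $f_{d-1}=1$. The image of $S\cap F$ has dimension at least $m$, so $j\ge m$. Hence $j=m$, there is a single $\Lambda$, it is the image of $S\cap F$, and its multiplicity is $1$.

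A normal local ring of a variety is regular if it has multiplicity one \cite[(40.6)]{Nag}. So $\bar F$ is smooth at the generic point of $\Lambda$, which has codimension $d-1$. By Lemma \ref{free}, $K_{\bar F}\sim L$ and $A|_F=K_{F/\bar F}$. Therefore $a(S)\ge d-2$.
\end{proof}

Put $S_U=S\cap U$, $\alpha=L^mM\cdot S_U$ and $\nu=L^{m+1}S_U$. Then
\begin{equation}\label{nu}
K_X^n\ge v_{d-2}\ge v_{d-1}+\nu .
\end{equation}

\begin{lem}\label{diff}
We have $n\nu\ge\alpha-2$. If $S\neq\Gamma$, then $n\nu\ge\alpha+\gamma-2$.
\end{lem}

\begin{proof}
On $U$ we have
$$K_U+S_U+V+\Delta\sim dL,\qquad\Delta:=((d-1)Z-A-S)|_U.$$
Let $\bar U$ be the normalization of the image of $U$ in $X\times B$. We denote push-forwards to $\bar U$ by bars.

Let $E\ne S$ be a component of $Z$ or $A$ such that $E\cap U$ is not contracted in $\bar U$. By \eqref{only}, $L^{m+1}M^{d-2}E>0$. So $a(E)<(d-1)\mu(E)$ by Lemma \ref{jac}. By Lemma \ref{disc}, $S_U$ has coefficient $0$ in $\Delta$. Thus $\bar\Delta$ is effective and does not contain the prime divisor $\bar S_U$.

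Apply \ref{known}(c) with boundary $\bar V+\bar\Delta$, and then Lemma \ref{genus} to $S_U\to B$. We get
$$-2\le(K_{S_U}+mL)L^m=n\nu-L^m\Diff .$$
The divisor $\Diff$ contains the birational image of the reduced divisor $S_U\cap V$, which has degree $\alpha$. This proves the first assertion.

Let $S\neq\Gamma$, and use the model $\hat Y$ from the proof of Proposition \ref{key}. The image of $S\cap Y$ is a whole fibre of $\hat Y\to R$. So it meets all the curves $\{{\rm pt}\}\times R\subset\hat\Gamma$. These curves are contracted by the induced map $\hat Y\to\bar U$. Hence the image of $\Gamma\cap U$ lies in $\bar S_U$.

It follows that $\bar S_U\cap\bar V$ contains the image of $\Gamma\cap V$. This image is birational to $\Gamma\cap V$, so it has dimension $m$ and degree $\gamma$. It dominates $B$, while $S_U\cap V$ is a union of fibres of $S_U\to B$. So $L^m\Diff\ge\alpha+\gamma$.
\end{proof}

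\begin{setup}{\bf Proof of Theorem \ref{main}.}
We contradict \eqref{fail} in each of two cases.
\smallskip

{\bf Case 1.} $S=\Gamma$, so that $\alpha=\gamma$. On $\Sigma$ the class $H-\frac\delta2R$ has square zero and is positive on $R$. So it is pseudo-effective, and so is its pull-back to $\Gamma\cap U$. Intersecting with $L^m$ gives $\gamma\ge\delta/2$. By \eqref{vol}, \eqref{nu} and Lemma \ref{diff},
$$K_X^n\ge\Big(\frac32+\frac1{2n}\Big)\delta-\frac2n>s\delta-1 .$$

{\bf Case 2.} $S\ne\Gamma$. Write $\zeta=\alpha+\zeta'$ with $\zeta'\ge0$, and put $\beta=\frac{\alpha-2}{n-1}$. Lemmas \ref{jac} and \ref{disc} give $\eta\le(d-2)\alpha+d\zeta'$. So \eqref{star} gives $-2\le(n-1)\gamma-\alpha+\zeta'$. Together with Lemma \ref{diff}, this yields
$$\gamma\ge\beta-\tfrac13\zeta',\qquad\nu\ge\beta-\tfrac1{12}\zeta'.$$
By \eqref{vol} and \eqref{nu},
\begin{equation}\label{first}
K_X^n\ge\delta+\alpha+2\beta+\tfrac7{12}\zeta'.
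\end{equation}

The divisor $S_U$ maps onto a section $\sigma$ of $\Sigma\to B$ with $H\sigma=\alpha$. Thus $H\equiv\sigma+(\delta-\alpha)R$. Pull this back to $U$ and intersect with $L^{m+1}$. We get $v_{d-1}\ge\nu+2(\delta-\alpha)$, so by \eqref{nu}
\begin{equation}\label{second}
K_X^n\ge2(\delta-\alpha)+2\beta-\tfrac16\zeta'.
\end{equation}

Average \eqref{first} and \eqref{second} with weights $\frac{2n-4}{3n-3}$ and $\frac{n+1}{3n-3}$. Then $\alpha$ cancels, and $\zeta'$ has a positive coefficient. We obtain
$$K_X^n\ge s\delta-\frac4{n-1}=s(\delta-6)+8,$$
again contrary to \eqref{fail}. \qed
\end{setup}

\section{\bf Varieties of small slope}

\begin{setup}\label{constr}{\bf The construction.}
Take non-negative integers $l,b_1,\dots,b_{n-3},r$. Put
$$b=\sum b_i,\qquad a=(n-1)l+2-b,\qquad c=a-r,$$
and assume $a>0$, $c\ge0$. Let $T=\mathbb F_r$, with fibre $f$ and minimal section $\sigma=\{t=0\}$. The divisor $D=2\sigma+(a+r)f$ is free, with $D\sigma=c$, $D^2=4a$, $h^0(D)=3a+3$ and $K_T+D=(a-2)f$.

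Consider the toric $\PP(1^{n-2},2,n+1)$-bundle over $T$ with tautological class $L$, whose fibre coordinates $x,\ u_i,\ y,\ z$ have the classes
$$L-D,\qquad L-b_if,\qquad2(L-lf),\qquad(n+1)(L-lf).$$
The class $L$ is semiample. Let $X$ be a hypersurface
$$z^2=h(x,u,y),\qquad h=y^{n+1}+\cdots,$$
with $h$ reduced. It is normal and avoids the singular locus of the bundle. It is smooth along the section $\Gamma=X\cap\{x=u_1=\dots=u_{n-3}=0\}\cong T$. Away from $\Gamma$, it is the double cover of the smooth part $P$ of the $\PP(1^{n-2},2)$-bundle, branched along $\{h=0\}$.

By adjunction $K_X=L$, and $p_g=h^0(D)+\sum(b_i+1)$. On $X$ we have $\Gamma=(L-D)\prod(L-b_if)$ and $L|_\Gamma=lf$. The fibres over $T$ have degree $1$. Intersecting $\Gamma$ with $Lf$, $LD$ and $L^2$ gives in turn
$$L^{n-1}f=2,\qquad L^{n-1}D=4a+2b+2l,\qquad L^n=L^{n-1}D.$$
Hence
\begin{equation}\label{inv}
p_g=(3n-3)l+n+6-2b,\qquad K_X^n=(4n-2)l+8-2b.
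\end{equation}

We take $h=y^{n+1}+\sum\mathfrak m_ih_i$, where the $\mathfrak m_i$ are monomials and the $h_i$ are general. Call $\mathfrak m_i$ \emph{admissible} if the linear system of $h_i$ is free on $P$. If all $\mathfrak m_i$ are admissible, then $h$ is a general member of a linear system with base ideal $\fa=(y^{n+1},\mathfrak m_1,\mathfrak m_2,\dots)$.

Let $N=\min b_i$, and assume $c\ge N$. A monomial $t^2x^ky^j\prod u_i^{k_i}$, with $k\ge1$ and of weighted degree $2n+2-q$ in the fibre coordinates, $q\geq 0$, is admissible if
\begin{equation}\label{adm}
(k-2)c+2(j-2)l+\sum k_ib_i+qN\ge2b.
\end{equation}
Indeed, multiply it by the $q$-th power of $x$ or of some $u_i$. The coefficient of this term is a section of a line bundle on $T$. By \eqref{adm} this bundle has non-negative degree on $\sigma$, and it has non-negative degree on $f$. So it is free. If $r=0$, the same holds without the factor $t^2$.
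\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{sharp}(1).}
Take $r=0$, all $b_i=0$, and $\fa=(y^{n+1},x^2y^2,x^{2n+2})$. Since $x^2y^2\in\fa$, the pair $(P,\frac12\{h=0\})$ is log canonical. Hence so is $X$. It is smooth outside $\{x=y=0\}\cong T\times\PP^{n-4}$.

All large multiples of $L$ are free on $X$. They define a crepant birational morphism onto a normal variety with ample Cartier canonical divisor. This morphism contracts $T\times\PP^{n-4}$ to dimension $n-4$. So the image is log canonical, and canonical in codimension three. Its invariants are given by \eqref{inv}.

For $l=0$ the complete linear system of $h$ is free, so a general $X$ is smooth, with $(p_g,K^n)=(n+6,8)$. Taking instead $T=\PP^2$, $D=-K_T$ and $l=b_i=0$ gives a smooth minimal $X$ with $p_g=10+(n-3)$ and $K^n=D^2=9$. \qed
\end{setup}

From now on let $n\ge6$ and $N\ge1$. Write $u=u_1$, $v=u_2$, and take
$$b_1=(4n-11)N,\quad b_2=3N,\quad b_3=\dots=b_{n-3}=N,\quad\text{so}\quad b=(5n-13)N.$$
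If $l=\lambda N$ and $N\to\infty$, then \eqref{inv} and $s<\frac32$ give
\begin{equation}\label{lim}
\lim\frac{K^n}{p_g}=s+\frac{2(s-1)(5n-13)}{(3n-3)\lambda-2(5n-13)}<s+\frac5{3\lambda-10}.
\end{equation}

\begin{setup}{\bf Proof of Theorem \ref{sharp}(2).}
Take $\lambda=8(n-3)^3+2$, and choose $r$ so that $c=(8(n-3)^2+1)N$. The monomials
$$t^2x^2y^2u^2v,\quad t^2x^2y^2uv^{2n-5},\quad t^2xy^2u^{2n-4}v,\quad t^2x^{2n-4}yu^2v^2$$
satisfy \eqref{adm} with equality. Let $\fa$ be generated by these and $y^{n+1}$.

Give $t,x,y,u,v$ non-negative weights, and suppose that no generator has smaller weight than $(txyuv)^2$. The five generators, in the order listed, force the weights of $v,u,x,y,t$ to vanish. So $(2,\dots,2)$ is interior to the Newton polyhedron of $\fa$. By Howald's theorem \cite[9.3.27]{Laz} the pair $(P,\fa^{1/2})$ is klt. Hence $(P,\frac12\{h=0\})$ is klt \cite[9.2.26]{Laz}.

So $X$ is klt and Gorenstein, hence canonical. Now use \eqref{lim}. \qed
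\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{sharp}(3).}
Take $\lambda=4(n-3)^2+2$ and $r=0$, and put $p=2n-6$. By \eqref{adm} we may take
$$\fa=y\cdot\big(y^n,\ x^2(y^2,\ yu^2v,\ yuv^{p+1},\ u^{p+2}v^2)\big).$$
Then $h$ is reduced. By \eqref{lim}, it suffices to find a projective crepant resolution of $X$.

We use one operation. Blow up the intersection of two toric divisors along which $\fa$ has order at least $2$. Then divide $\fa$ and $h$ by $E^2$, where $E$ is the equation of the exceptional divisor. This is a crepant modification of the double cover. All centres will lie over $\{y=0\}$. We keep the same letters for strict transforms. If the two divisors are disjoint, nothing needs to be done.
\smallskip

1) Blow up $(y,v)$. The strict transform of $v$ is a unit near $y=0$, so we drop it and call the exceptional variable $v$. Do the same with $(y,u)$. We obtain
$$\fa=\rho\cdot(Q,\ x^2I),\qquad\rho=yuv,\qquad I=(y^2,yu,yv^p,u^p),$$
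where $Q=y^n(uv)^{n-2}$. Here $\rho$ is reduced, and $Q\in I$ is a monomial in the factors of $\rho$.

2) Blowing up two factors of $\rho$ on whose intersection $I$ vanishes preserves this shape. The ideal $I$ and the monomial $Q$ are divided by $E$, and $E$ becomes a factor of $\rho$.

Such blow-ups make any ideal $(w,Q')$ trivial, where $w$ is a factor of $\rho$ and $Q'$ is a monomial in the other factors. Indeed, blow up $(w,w')$ with $w'\mid Q'$, and drop the strict transform of $w'$ from $Q'$. This lowers the degree of $Q'$ by one.

Now blow up $(y,u)$. Then $I$ becomes $(yJ,u^pE^{p-1})$, where $J=(E,v^p)$ contains $u^pE^{p-1}$. Make $J$ trivial as above. Then $I$ has the form $(y,Q')$, and we make it trivial in turn. We reach $\fa=\rho\cdot(Q,x^2)$.

3) If $w^2\mid Q$, blow up $(w,x)$ and drop the strict transform of $w$ from $Q$. The shape is preserved, and the degree of $Q$ drops by $2$. So we may assume that $Q\mid\rho$.

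4) We now have $\fa=\rho\cdot(Q,Q')$, with $Q\mid\rho$ and $Q'$ a monomial prime to $\rho$. Fix a factor $w$ of $Q$. Let $w'$ be a factor of $Q'$, of exponent $k$, which meets $w$. Blowing up $(w,w')$ gives $\rho\cdot(Q,Q'E^{k-1})$, and this time $E$ is not a factor of $\rho$. The total exponent of the factors of $Q'$ meeting $w$ has dropped by one. When it reaches zero, $w$ can be removed from $Q$. Repeating this, we reach $\fa=(\rho)$.

5) The branch divisor is now $\{\rho=0\}$ plus a general member of a free linear system. So it has simple normal crossings. Blowing up the intersection of two of its components separates them, and adds no new branch component. After finitely many such steps the branch divisor is smooth, and so is the double cover. \qed
\end{setup}

Corollary \ref{slopes} follows at once from Theorems \ref{main} and \ref{sharp}.

\begin{rem}\label{last}
Theorem \ref{main} fails if simple elliptic singularities are allowed in codimension two. Let $D$ be a divisor of degree $k\ge2$ on an elliptic curve. Take the $\PP(1^{n-1},2,n+1)$-bundle whose coordinates $x,u_i,y,z$ have the classes $L-D$, $L$, $2L$, $(n+1)L$. A general $X'\in|(2n+2)L|$ is smooth, and so is $E=X'\cap\{x=0\}$. We have $K_{X'}+E=L$, and the multiples of $L$ contract $E$. The image is log canonical, with ample Cartier canonical divisor, and has $K^n=k=p_g-n+2$.
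\end{rem}

The varieties of large genus in Theorem \ref{sharp}(1) are only shown to be log canonical. This leaves the following

\begin{question}
What are the exact values of $a_n$ and $a_n^{\rm sm}$ for even $n\ge6$? Are they equal?
\end{question}

\begin{thebibliography}{99}
\bibitem{CCZ} F. Catanese, M. Chen, D.-Q. Zhang, \emph{The Noether inequality for smooth minimal 3-folds}, Math. Res. Lett. 13 (2006), 653--666.
\bibitem{CC} J. A. Chen, M. Chen, \emph{The Noether inequality for Gorenstein minimal 3-folds}, Comm. Anal. Geom. 23 (2015), 1--9.
\bibitem{CCJ} J. A. Chen, M. Chen, C. Jiang, \emph{The Noether inequality for algebraic 3-folds}, Duke Math. J. 169 (2020), 1603--1645; Addendum, arXiv:1911.07252.
\bibitem{CL} J. A. Chen, C.-J. Lai, \emph{Varieties of general type with small volumes}, arXiv:1703.03527.
\bibitem{Ch} M. Chen, \emph{Inequalities of Noether type for 3-folds of general type}, J. Math. Soc. Japan 56 (2004), 1131--1155.
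\bibitem{CHJ} M. Chen, Y. Hu, C. Jiang, \emph{The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.
\bibitem{CJ} M. Chen, Z. Jiang, \emph{A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume}, Ann. Inst. Fourier 67 (2017), 2043--2082.
\bibitem{CDM} C. Ciliberto, T. Dedieu, M. Mendes Lopes, \emph{On surfaces of high degree with respect to the sectional genus}, arXiv:2503.22299.
\bibitem{CP} S. Coughlan, R. Pignatelli, \emph{Simple fibrations in $(1,2)$-surfaces}, Forum Math. Sigma 11 (2023), e43.
\bibitem{ETW} L. Esser, B. Totaro, C. Wang, \emph{Varieties of general type with doubly exponential asymptotics}, arXiv:2109.13383.
\bibitem{F78} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978), 779--794.
\bibitem{F89} T. Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. 115 (1989), 105--123.
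\bibitem{Fuk} Y. Fukuma, \emph{A lower bound for sectional genus of quasi-polarized manifolds}, J. Math. Soc. Japan 49 (1997), 339--362.
\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Har} R. Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969), 111--125.
\bibitem{Hor} A. H\"oring, \emph{The sectional genus of quasi-polarised varieties}, Arch. Math. 95 (2010), 125--133.
\bibitem{HZ} Y. Hu, T. Zhang, \emph{Algebraic threefolds of general type with small volume}, arXiv:2204.02222.
\bibitem{Kob} M. Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan 44 (1992), 145--156.
\bibitem{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{Nag} M. Nagata, \emph{Local rings}, Interscience, 1962.
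\end{thebibliography}

\end{document}
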